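# A dimension count for monotone switching networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potechin proved that monotone switching networks for directed connectivity have size $n^{\Theta(\log n)}$. We give a short, self-contained proof of his theorem, including its explicit constants. The lower bound uses one recursively defined polynomial and one dimension count. It also removes the square-root loss in the original argument. For paths of any fixed length $l$, the minimum number of nodes is $\Theta_l(n^{\lceil\lg l\rceil})$. For unrestricted connectivity, it is at least $\frac12 n^{(\lg n)/4}$.

## 1. Introduction

### Definitions

Input graphs are directed graphs on $V\cup\{s,t\}$, where $|V|=n$ and $s,t\notin V$. A *monotone switching network* is an undirected multigraph with distinguished vertices $s',t'$. We call its vertices *nodes* and its edges *wires*. Each wire is labelled by a possible arc $u\to v$ of the input.

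The network *accepts* $G$ if it has a path from $s'$ to $t'$ whose labels are all arcs of $G$. It is *sound* if every graph it accepts has a directed $s$–$t$ path. Its *size* is its number of nodes.

Let $\mathcal P_{n,l}$ be the set of graphs whose arcs form a simple $s$–$t$ path of length $l$. Put $\mathcal P_{n,\le l}=\bigcup_{j\le l}\mathcal P_{n,j}$ and $\mathcal P_n=\mathcal P_{n,\le n+1}$. Let $m(I)$ be the minimum size of a sound monotone switching network that accepts every graph in $I$. Thus $m(\mathcal P_n)$ is the minimum size of a monotone switching network for directed connectivity.

We write $\lg=\log_2$ and $\binom n{\le d}=\sum_{j=0}^d\binom nj$.

### Previous results

**Theorem (Potechin [1]).** *For $n\ge1$ and $l\ge2$,*

$$
\frac12\left(\frac{n}{64(l-1)^2}\right)^{\lceil\lg l\rceil/2}\le m(\mathcal P_{n,l})\le m(\mathcal P_{n,\le l})\le n^{\lceil\lg l\rceil}+2, \tag{P1}
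$$

$$
\frac12\,n^{\frac{\lg n}{16}-\frac34}\le m(\mathcal P_n)\le n^{\lg n+1}+2. \tag{P2}
$$

Two routes to an $n^{\Omega(\log n)}$ lower bound are known.

*The Fourier route* is Potechin's. It turns a reversible pebbling lower bound into test functions on cuts, truncates their Fourier expansions, and bounds their norms. It then applies Cauchy–Schwarz over a family of nearly disjoint paths. Chan and Potechin [2] and Filmus, Pitassi, Robere and Cook [3] streamlined and extended this method.

*The rank route* is due to Robere, Pitassi, Rossman and Cook [4], and is the simplest earlier approach I know. It uses Razborov's rank measure [5], which bounds monotone span programs [6] and hence switching networks. One first obtains a polynomial with a large *algebraic gap*: its degree drops substantially under each of a given family of substitutions. One then composes it with a gadget, computes the ranks of the resulting matrix and its submatrices, and embeds the composed problem in layered connectivity.

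Pitassi and Robere [7] extended this route to all fields. They related algebraic gaps to Nullstellensatz degree and used the bound of Buss and Pitassi [8] for the induction principle. De Rezende et al. [9] allowed more general gadgets and identified the Nullstellensatz degree of pebbling formulas with the reversible pebbling price.

### What is new

**Theorem 1.** *Let $n\ge1$ and $l\ge2$. Put $k=l-1$ and $r=\lceil\lg l\rceil$.*

**(a)** *If $n\ge k$, then*
$$
m(\mathcal P_{n,l})\ \ge\ \binom nk\Big/\binom n{\le k-r}.
$$
*If $n\ge4k$, the right side is at least $\left(\frac n{2k}\right)^r$.*

**(b)** $m(\mathcal P_{n,\le l})\le n^r+2$.

**(c)** $\frac12\,n^{(\lg n)/4}\le m(\mathcal P_n)\le n^{\lg n+1}+2$.

Section 5 checks that this implies (P1) and (P2) for all $n$ and $l$.

The main contribution is the proof of (a), in Sections 2 and 3. It simplifies both halves of the rank route.

1. The gap polynomial is written down by the recursion $Q=AR+LB-LR$. This replaces the pebbling or Nullstellensatz lower bound and its translation into a polynomial.
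2. The polynomial is multiplied by a telescoping sum along an accepting path. This replaces the gadget, the matrix rank computations, the reduction to layered graphs, and the passage through span programs.

The only background fact needed is that multilinear monomials are linearly independent as functions on the Boolean cube.

The bounds are also stronger than Potechin's. He proved the bound $(n/2k)^r$ for the restricted class of *certain knowledge* networks, and remarked that he could not avoid losing a square root for general monotone networks [1, Sections 2, 3 and 6]. Theorem 1 avoids that loss. It gives $m(\mathcal P_{n,l})=\Theta_l(n^{\lceil\lg l\rceil})$ and raises the constant $1/16$ in (P2) to $1/4$. Rank arguments in general have no Cauchy–Schwarz loss, but I know of no earlier statement of these bounds on the number of nodes. The optimal constant in (c) is not determined here.

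**Ideas taken from earlier work.** The reachability functions on cuts are Potechin's. The degree-drop property in Lemma 2 is the algebraic gap of [4]. The existence of a logarithmic gap for paths is known [4, 7–9], and halving the path is the usual induction for such bounds, so only the short explicit construction is claimed here. The dimension count can be viewed as a direct form of the rank method, and is in the spirit of Smolensky's argument [10]. The upper bound is Potechin's construction from Bennett's pebbling strategy [11], included for completeness.

## 2. The polynomial

Let $F$ be a polynomial in an ordered list of variables $z_1,\dots,z_k$. For $0\le i\le k$, its *$i$-th restriction* $F|_i$ is obtained by setting
$$
z_i=1,\qquad z_{i+1}=0.
$$
For $i=0$ we only set $z_1=0$, and for $i=k$ we only set $z_k=1$.

Call $F$ *monic* if it is multilinear and the product of all its variables has coefficient $1$. The difference of two monic polynomials in the same $k$ variables has degree at most $k-1$. The zero polynomial has degree $-\infty$.

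**Lemma 2.** *If $r\ge1$ and $k\ge2^{r-1}$, there is a monic $Q\in\mathbb Z[z_1,\dots,z_k]$ such that $\deg Q|_i\le k-r$ for all $0\le i\le k$.*

*Proof.* We use induction on $r$. For $r=1$, take $Q=z_1\cdots z_k$.

To pass from $r$ to $r+1$, let $k\ge2^r$ and write $k=a+b$ with $a,b\ge2^{r-1}$. Let $L(z_1,\dots,z_a)$ and $R(z_{a+1},\dots,z_k)$ be given by the induction hypothesis. Define
$$
A=\prod_{j\le a}z_j,\qquad B=\prod_{j>a}(z_j-1),\qquad Q=AR+LB-LR.
$$
The polynomials $A,L$ are monic in the first $a$ variables, and $B,R$ are monic in the last $b$. So $Q$ is multilinear, with top coefficient $1+1-1=1$. We check that $\deg Q|_i\le k-r-1$.

- **If $i<a$,** then $A$ becomes $0$, leaving $L\,(B-R)$. The restricted $L$ has degree at most $a-r$, and $\deg(B-R)\le b-1$.
- **If $i>a$,** then $B$ becomes $0$, leaving $(A-L)\,R$. The restricted $R$ has degree at most $b-r$, and $\deg(A-L)\le a-1$.
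- **If $i=a$,** then $L$ undergoes its last restriction and $R$ its first. The degrees of $A,B,L,R$ become at most $a-1$, $b-1$, $a-r$, $b-r$, respectively. Since $r\ge1$, each of $AR$, $LB$ and $LR$ then has degree at most $k-r-1$. ∎

For example, $k=r=2$ gives $Q=z_1(z_2-1)$, whose three restrictions are the constants $0,-1,0$.

## 3. The dimension count

We prove Theorem 1(a). Fix a sound network with $N$ nodes that accepts every graph in $\mathcal P_{n,l}$. Since $l>2^{r-1}$, we have $k\ge2^{r-1}$. Let $Q$ be the polynomial from Lemma 2.

A *cut* is a point $x\in\{0,1\}^V$, extended by $x_s=1$ and $x_t=0$. An arc $u\to v$ *crosses* $x$ if $x_u=1$ and $x_v=0$. Let $G_x$ consist of all arcs that do not cross $x$. This graph has no $s$–$t$ path.

For each node $w$, let $f_w(x)=1$ if $w$ is connected to $s'$ by wires with labels in $G_x$, and let $f_w(x)=0$ otherwise. Then $f_{s'}=1$, and soundness gives $f_{t'}=0$. Because wires are undirected, a wire with label $e$ between $w$ and $w'$ satisfies
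$$
f_w(x)=f_{w'}(x)\quad\text{unless $e$ crosses $x$.} \tag{1}
$$

Write $x_T=\prod_{v\in T}x_v$. In the space of functions $\{0,1\}^V\to\mathbb Q$, let
$$
W=\operatorname{span}\{\,f_w\,x_T:\ w\text{ a node},\ T\subseteq V,\ |T|\le k-r\,\}.
$$
We will find $\binom nk$ linearly independent functions in $W$.

For each $k$-set $S\subseteq V$, list its elements as $v_1,\dots,v_k$, and put $v_0=s$ and $v_{k+1}=t$. Define $Q_S=Q(x_{v_1},\dots,x_{v_k})$. The network accepts the path $v_0\to\dots\to v_{k+1}$. So it contains a path $s'=w_0,w_1,\dots,w_p=t'$ whose $j$-th wire has a label of the form $v_{i_j}\to v_{i_j+1}$. As functions on cuts,
$$
Q_S=\sum_{j=1}^p\,(f_{w_{j-1}}-f_{w_j})\,Q_S=\sum_{j=1}^p\,(f_{w_{j-1}}-f_{w_j})\,\bigl(Q_S|_{i_j}\bigr). \tag{2}
$$
The first equality telescopes. For the second, suppose the $j$-th difference is nonzero at $x$. By (1), $x_{v_{i_j}}=1$ and $x_{v_{i_j+1}}=0$, so $Q_S$ agrees at $x$ with its $i_j$-th restriction.

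Each restriction has degree at most $k-r$, so (2) shows that $Q_S\in W$. The monomial $x_S$ occurs in $Q_S$ and in no other $Q_{S'}$. Hence the functions $Q_S$ are linearly independent, and
$$
\binom nk\le\dim W\le N\binom n{\le k-r}.
$$
This is the first assertion of (a).

Now suppose $n\ge4k$, and put $\theta=\frac{4k}{3n}\le\frac13$. For $1\le j\le k$ we have $\binom n{j-1}\big/\binom nj=\frac j{n-j+1}\le\theta$. Therefore
$$
\binom n{\le k-r}\Big/\binom nk\le\frac{\theta^r}{1-\theta}\le\frac32\,\theta^r\le\left(\frac{2k}n\right)^r,
$$
which is the second assertion. ∎

## 4. The upper bound

We prove Theorem 1(b). The nodes are $t'$ and the sets $S\subseteq V$ with $|S|\le r$, where $s'=\emptyset$. Each such nonempty set is the set of entries of an $r$-tuple, so there are at most $n^r+2$ nodes.

For each such $S$ and each $u\in S\cup\{s\}$, add:

- a wire labelled $u\to t$ between $S$ and $t'$;
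- if $|S|<r$, a wire labelled $u\to v$ between $S$ and $S\cup\{v\}$, for every $v\in V\setminus S$.

*Soundness.* Follow an accepting path for $G$. Until it reaches $t'$, every member of the current set is reachable from $s$ in $G$, because a vertex can be added only through an arc from a reachable vertex. The last wire then shows that $t$ is reachable.

*Acceptance.* Let $s=v_0\to\dots\to v_q=t$ be a path with $q\le l\le2^r$. Keep a pebble on $v_0$. A *move* toggles the presence of a pebble on $v_{i+1}$, and is allowed when $v_i$ has a pebble.

Suppose that $v_a$ has a pebble, $0<b-a\le2^j$, and there are no pebbles strictly between $v_a$ and $v_b$. We claim that some sequence of moves on $v_{a+1},\dots,v_b$ has the net effect of toggling only $v_b$, and never has more than $j$ pebbles strictly between $v_a$ and $v_b$.

If $b=a+1$, one move suffices. Otherwise choose $a<c<b$ with $c-a\le2^{j-1}$ and $b-c\le2^{j-1}$. Apply the claim inductively to $(a,c)$, then $(c,b)$, then $(a,c)$ again. Each phase uses at most $j-1$ intermediate pebbles besides the one on $v_c$. This proves the claim.

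Apply the claim with $(a,b,j)=(0,q,r)$, and stop when $t$ first receives a pebble. The successive sets of pebbled vertices in $V$, followed by $t'$, form a walk from $s'$ to $t'$ whose labels lie on the given path. ∎

## 5. Unrestricted paths and Potechin's constants

*Proof of Theorem 1(c).* The upper bound is (b) with $l=n+1$, since $\lceil\lg(n+1)\rceil=\lfloor\lg n\rfloor+1$.

For $n<4$ the lower bound is less than $1$. For $n\ge4$, put $\lambda=\lg n$, $r=\lfloor\lambda/2\rfloor$ and $k=2^{r-1}$. Then $\lceil\lg(k+1)\rceil=r$ and $4k=2^{r+1}\le2^{2r}\le n$. By (a),
$$
m(\mathcal P_n)\ge m(\mathcal P_{n,k+1})\ge\left(\frac n{2^r}\right)^r=2^{\lambda^2/4-(\lambda/2-r)^2}\ge\tfrac12\,n^{(\lg n)/4}.\qquad∎
$$

*Proof of (P1) and (P2).* Part (c) implies (P2). In (P1), the middle inequality holds by inclusion, and the last is (b). The first is trivial when $n\le64k^2$, since its left side is then at most $1/2$. When $n>64k^2$, part (a) gives
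$$
m(\mathcal P_{n,l})\ge\left(\frac n{2k}\right)^r\ge\left(\frac{\sqrt n}{8k}\right)^r=\left(\frac n{64k^2}\right)^{r/2}.\qquad∎
$$

## 6. The same proof for span programs

The argument also reproves the connectivity lower bound of [4, 7]. This section is not needed for Potechin's theorem.

A *monotone span program* over a field $\mathbb F$ consists of a target $\tau\in\mathbb F^D$ and vectors in $\mathbb F^D$ labelled by arcs. It accepts $G$ if $\tau$ is in the span of the vectors whose labels are arcs of $G$. Soundness is defined as before.

**Corollary 3.** *Let $k,r$ be as in Theorem 1, with $n\ge k$. Over any field, a sound monotone span program that accepts every graph in $\mathcal P_{n,l}$ has $D\ge\binom nk\big/\binom n{\le k-r}$.*

*Proof.* The program rejects each $G_x$. So there is a linear functional $\phi_x$ with $\phi_x(\tau)=1$ that vanishes on all vectors labelled by arcs of $G_x$. For $w\in\mathbb F^D$, put $f_w(x)=\phi_x(w)$. These functions form a space of dimension at most $D$. If $w$ has label $e$, then $f_w(x)=0$ unless $e$ crosses $x$.

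Acceptance of a path gives $\tau=\sum_jc_jw_j$, where each $w_j$ is labelled by an arc of that path. Hence $1=\sum_jc_jf_{w_j}$. Use this identity in place of the telescoping sum in (2). The polynomial $Q$ has integer coefficients and top coefficient $1$, so Lemma 2 holds over $\mathbb F$. The same count gives $\binom nk\le D\binom n{\le k-r}$. ∎

Restricting the ambient space to the span of the labelled vectors shows that their number obeys the same bound.
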